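\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hypothesis}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\Lu}{L_{\operatorname{univ}}}
\newcommand{\rt}{{\tilde r}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[A short proof of Sawin's moment theorem]{A short proof of Sawin's theorem on integral moments of $L$-functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin showed that a cohomological vanishing hypothesis implies the CFKRS formula for the moments of $L$-functions of short interval characters of $\F_q[T]$. We give a shorter proof, with a slightly better error term and no restriction on the characteristic. Point counts over extension fields replace the sheaf-theoretic Fourier transform, a Galois conjugation replaces the stationary phase analysis of root numbers, and one weighted $\ell^1$ estimate replaces the contour integrals and the case analysis in the main term.
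\end{abstract}

\maketitle

\section{Introduction}

The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}, carried over to function fields by Andrade and Keating \cite{AK}, predicts the moments of a family of $L$-functions up to a power saving. For the family of short interval characters, Sawin \cite{Sawin} derived this prediction from the vanishing of certain cohomology groups. The purpose of this note is to simplify that derivation. We begin with the setting of \cite{Sawin}.

\begin{defi}
Let $n\geq 2$ and let $\F_q$ have characteristic $p$. A character $\psi$ of $(\F_q[x]/x^{n+1})^\times$ is \emph{even} if its kernel contains $\F_q^\times$, and \emph{primitive} if its kernel does not contain $1+\F_qx^n$. For monic $f\in\F_q[T]$, put $f^*(x)=x^{\deg f}f(1/x)$ and $|f|=q^{\deg f}$. We write $S_{n,q}$ for the set of the $q^n-q^{n-1}$ functions $\chi(f)=\psi(f^*)$ with $\psi$ even and primitive. For $\chi\in S_{n,q}$, the series $L(s,\chi)=\sum_{f\text{ monic}}\chi(f)|f|^{-s}$ is a polynomial of degree $n-1$ in $q^{-s}$, and its root number $\epsilon_\chi$ is determined by
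\begin{equation}\label{fe}
L(s,\chi)=\epsilon_\chi\, q^{(n-1)(1/2-s)}L(1-s,\overline\chi).
\end{equation}
\end{defi}

\begin{defi}
Fix a prime $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. We denote by $\Lu$ the lisse $\overline{\mathbb Q}_\ell$-sheaf on $\Prim_n=\mathbb A^n-\mathbb A^{n-1}$ constructed by Katz \cite[\S\S2--4]{KatzWitt}. It has rank $n-1$ and is pure of weight one. For every finite extension $\F_Q$ of $\F_q$, there is a bijection $y\leftrightarrow\chi$ between $\Prim_n(\F_Q)$ and $S_{n,Q}$ under which
\begin{equation}\label{charpoly}
L(s,\chi)=\det(1-Q^{-s}\Frob_{Q,y},\Lu).
\end{equation}
\end{defi}

\begin{hypothesis}[$\operatorname H(n,r,\rt,w)$]\label{hypo}
We have $H^j_c(\Prim_{n,\overline\F_q},\mathcal F)=0$ whenever $j>n+w$ and $\mathcal F$ is an irreducible lisse sheaf on $\Prim_{n,\overline\F_q}$ such that
\begin{enumerate}
\item $\mathcal F$ is a summand of $\det(\Lu)^{-\rt}\otimes\bigotimes_{i=1}^{r+\rt}\wedge^{d_i}\Lu$ for some $0\leq d_i\leq n-1$;
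\item $\mathcal F$ is not a geometric summand of $\Lu^{\otimes m_1}\otimes\Lu^{\vee\otimes m_2}$ for any $0\leq m_1,m_2\leq n-1$.
\end{enumerate}
\end{hypothesis}

\begin{theo}\label{main}
Let $n,r,\rt,w$ be nonnegative integers with $w\leq n$ and $n>2\max(r,\rt)+1$, and put $C_{r,\rt}=(2+\max(r,\rt))^{\max(r,\rt)+1}$. If Hypothesis $\operatorname H(n,r,\rt,w)$ holds, then for all imaginary $\alpha_1,\dots,\alpha_{r+\rt}$ the moment
\begin{equation}\label{moment}
\frac1{q^n-q^{n-1}}\sum_{\chi\in S_{n,q}}\epsilon_\chi^{-\rt}\prod_{i=1}^{r+\rt}L(1/2-\alpha_i,\chi)
\end{equation}
differs from
\begin{equation}\label{mainterm}
\sum_{\substack{S\subseteq\{1,\dots,r+\rt\}\\|S|=r}}\ \prod_{i\notin S}q^{\alpha_i(n-1)}
\sum_{\substack{f_1,\dots,f_{r+\rt}\text{ monic}\\ \prod_{i\in S}f_i/\prod_{i\notin S}f_i\in T^{\mathbb Z}}}
\prod_{i\in S}|f_i|^{-\frac12+\alpha_i}\prod_{i\notin S}|f_i|^{-\frac12-\alpha_i}
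\end{equation}
by $O\bigl(q^{\frac{w-n}2}\,C_{r,\rt}^n\,n\bigr)$. The implied constant depends only on $r$ and $\rt$.
\end{theo}

As in \cite{Sawin}, the expression \eqref{mainterm} is understood by analytic continuation. This is justified in Section~\ref{sec-main}.

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.4]{Sawin}, which has $n^{r+\rt}$ in place of the last factor $n$ and excludes $p=2$ when $n=4$ or $5$. The condition $|S|=\rt$ displayed in the arXiv version of that statement is a misprint for $|S|=r$, which is what is proved in \cite[\S4]{Sawin}. For example, when $(r,\rt)=(1,0)$ the moment is $\sum_{e=0}^{n-1}q^{e(\alpha_1-1/2)}$, a truncation of the term $S=\{1\}$.
\end{remark}

We now describe the argument. Its outline is Sawin's. One expands \eqref{moment} and \eqref{mainterm} in Schur functions of the $q^{\alpha_i}$, as Bump and Gamburd \cite{BG} did for random matrices, matches some coefficients by orthogonality of characters, and bounds the others. The results that we quote, listed at the start of Section~\ref{sec-rep}, are also inputs to Sawin's proof, and we assume no result of \cite{Sawin}. Three steps are done differently.

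First, \cite[\S2.3]{Sawin} bounds the Betti numbers of the sheaves $\mathcal F$ by comparing them, through an equivariant Fourier transform on a group of Witt vectors, with those of certain affine varieties. We do not bound these Betti numbers at all. Only the Frobenius eigenvalues that survive in the trace formula matter, and their number can be bounded by counting points on the same varieties over all extensions of $\F_q$ (Lemma~\ref{long-bound}). This use of the total degree of a zeta function is classical in the theory of exponential sums; see for instance \cite{Bombieri}.

Second, \cite[\S2.2]{Sawin} shows that $\det\Lu$ has large order by applying stationary phase to a Kloosterman-type sum in many variables. We obtain the required bound from one Galois conjugation (Lemma~\ref{det}). The idea is borrowed from the theory of multipliers of difference sets, which goes back to Hall \cite{Hall}.

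Third, \cite[\S\S3--4]{Sawin} estimates an Euler product in five regions, extracts four coefficient bounds by contour integration, and then treats separately the coefficients matched by no set $S$, by one, or by several. We work with a single set $S$ and a subadditive function $h$ on exponents. Coefficients with $h<n$ match exactly, and one norm estimate (Lemma~\ref{norm}) controls all the rest of the main term. The Euler product, and the inequality satisfied by the exponents of its local factors, come from \cite[\S3]{Sawin}, where that inequality is proved by a sign-reversing involution.

\begin{remark}
We know of no earlier proof of Sawin's theorem other than the original one. Wan and Zhang \cite{WZ} sharpened the Betti number bound for the affine varieties that occur in it. For quadratic characters and large $q$, an unconditional moment formula follows from homological stability \cite{BDPW,MPPRW}. Wang \cite{Wang} axiomatized that method, but in the unitary case his theorem covers only negative moments.
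\end{remark}

\section{Representation theory and point counting}\label{sec-rep}

Write $N=n-1$, $k=r+\rt$ and $M=\max(r,\rt)$. If $k=0$, then \eqref{moment} and \eqref{mainterm} both equal $1$. We therefore assume $M\geq1$, so that $n\geq 2M+2\geq4$. Implied constants depend only on $r$ and $\rt$. Besides classical facts about representations of general linear groups, we use the following results.

\begin{itemize}
\item[(A)] For $n\geq4$, in every characteristic, the geometric monodromy group of $\Lu$ contains $SL_N$ \cite[Theorem 5.1]{KatzWitt}.
\item[(B)] If $\mathcal G$ is a lisse sheaf, pure of weight $\omega$, on a separated scheme $X$ of finite type over $\F_q$, then for all $\nu\geq1$
\[\sum_{y\in X(\F_{q^\nu})}\tr(\Frob_{q^\nu,y},\mathcal G)=\sum_j(-1)^j\tr\bigl(\Frob_q^\nu,H^j_c(X_{\overline\F_q},\mathcal G)\bigr),\]
and the eigenvalues of $\Frob_q$ on $H^j_c$ have absolute value at most $q^{(j+\omega)/2}$. See \cite[Rapport]{SGA} and \cite[Th\'eor\`eme 3.3.1]{Deligne}.
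\item[(C)] If $Z\subseteq\mathbb A^m_{\F_q}$ is defined by $e$ equations of degree at most $M$, then $\sum_j\dim H^j_c(Z_{\overline\F_q},\overline{\mathbb Q}_\ell)\leq3(M+2)^{m+e}$ \cite[Theorem 12]{KatzBetti}.
\end{itemize}

\subsection{Two expressions for the coefficients}

For a power $Q$ of $q$ and $\chi\in S_{n,Q}$, define the polynomial $\Lambda_\chi$ by $\Lambda_\chi(Q^{1/2-s})=L(s,\chi)$, and let
\[I_Q(z_1,\dots,z_k)=\sum_{\chi\in S_{n,Q}}\epsilon_\chi^{-\rt}\prod_{i=1}^k\Lambda_\chi(z_i).\]
Thus \eqref{moment} is $I_q(z)/(q^n-q^{n-1})$ at $z_i=q^{\alpha_i}$.

We use a second set of coordinates, both for the variables $z$ and for exponent vectors $d\in\mathbb Z^k$:
\begin{align*}
u_i&=z_i, & a_i&=d_i && (1\leq i\leq r),\\
v_j&=z_{r+j}^{-1}, & b_j&=N-d_{r+j} && (1\leq j\leq \rt).
\end{align*}
Then $z^d=(z_{r+1}\cdots z_k)^Nu^av^b$. Throughout, $d$ and $(a,b)$ are related in this way. We write $|a|=\sum_ia_i$ and $|b|=\sum_jb_j$, even when some entries are negative.

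Our basic tool is orthogonality of characters. For $f,g\in1+x\F_Q[x]$, summing over all even characters and subtracting the imprimitive ones gives
\begin{equation}\label{orth}
\sum_{\psi\text{ even, primitive}}\psi(f)\overline{\psi(g)}=Q^n\,\mathbf 1_{f\equiv g\bmod x^{n+1}}-Q^{n-1}\,\mathbf 1_{f\equiv g\bmod x^{n}}.
\end{equation}

When $a$ and $b$ have nonnegative entries, let $Z_e^{a,b}\subseteq\mathbb A^{|a|+|b|}$ be the scheme of tuples of monic polynomials $f_1,\dots,f_r,g_1,\dots,g_\rt$ with $\deg f_i=a_i$, $\deg g_j=b_j$ and $\prod_if_i^*\equiv\prod_jg_j^*\bmod x^{e+1}$. It is defined by $e$ equations of degree at most $M$.

\begin{lemma}\label{count}
The coefficient of $z^d$ in $I_Q$ is zero if $a$ or $b$ has a negative entry. Otherwise it is
\[Q^{-\frac{|a|+|b|}2}\Bigl(Q^n\,\#Z_n^{a,b}(\F_Q)-Q^{n-1}\,\#Z_{n-1}^{a,b}(\F_Q)\Bigr).\]
\end{lemma}

\begin{proof}
Applying \eqref{fe} to the last $\rt$ factors gives
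\[I_Q=(z_{r+1}\cdots z_k)^N\sum_{\chi\in S_{n,Q}}\prod_{i=1}^r\Lambda_\chi(u_i)\prod_{j=1}^\rt\Lambda_{\overline\chi}(v_j).\]
Expand each factor as a sum over monic polynomials and use \eqref{orth}.
\end{proof}

Let $\rho=(0,1,\dots,k-1)$, and write the Vandermonde determinant as $\Delta=\prod_{i<j}(z_j-z_i)=z^\rho W$, where
\[W=\prod_{i<j}(1-z_i/z_j)=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\prod_{i=1}^kz_i^{\sigma(i)-i}.\]
In the second set of coordinates,
\begin{equation}\label{W}
W=\prod_{i<j}(1-u_i/u_j)\prod_{i<j}(1-v_j/v_i)\prod_{i,j}(1-u_iv_j).
\end{equation}
In particular,
\begin{equation}\label{W-support}
W\text{ is a sum of $k!$ terms $\pm u^av^b$, each with }|a|=|b|\geq0.
\end{equation}

Let $F_Q(d)$ be the coefficient of $z^d$ in $WI_Q$. Lemma~\ref{count} expresses it through point counts. We now express it through representations of $GL_N$. Put
\begin{align*}
\mathcal D&=\{d\in\mathbb Z^k: 0\leq a_1\leq\dots\leq a_r,\ \ b_1\geq\dots\geq b_\rt\geq0\},\\
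\mathcal B&=\{d\in\mathcal D: a_r+b_1\leq N\}=\{d\in\mathbb Z^k:0\leq d_1\leq\dots\leq d_k\leq N\}.
\end{align*}
Here and below, $a_r$ means $0$ if $r=0$, and $b_1$ means $0$ if $\rt=0$. For $d\in\mathcal B$, let $V_d$ be the irreducible representation of $GL_N$ whose highest weight $\kappa=(\kappa_1,\dots,\kappa_N)$ is given by
\begin{equation}\label{kappa}
\kappa_m=\#\{i:d_i\geq m\}-\rt=\#\{i:a_i\geq m\}-\#\{j:b_j>N-m\}.
\end{equation}
Clearly $|\kappa_m|\leq M$. Since $a_r+b_1\leq N$, the last two counts in \eqref{kappa} are never both nonzero. Hence
\begin{equation}\label{parts}
\sum_m\max(\kappa_m,0)=|a|,\qquad\sum_m\max(-\kappa_m,0)=|b|.
\end{equation}
So a scalar $\gamma$ acts on $V_d$ by $\gamma^{|a|-|b|}$, and the sheaf $V_d(\Lu)$ is pure of weight $|a|-|b|$.

\begin{lemma}\label{trace}
For $d\in\mathcal B$,
\[F_Q(d)=(-Q^{-1/2})^{|a|-|b|}\sum_{y\in\Prim_n(\F_Q)}\tr\bigl(\Frob_{Q,y},V_d(\Lu)\bigr).\]
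\end{lemma}

\begin{proof}
Let $\Theta=-Q^{-1/2}\Frob_{Q,y}$, acting on the stalk of $\Lu$ at $y$. By \eqref{charpoly} we have $\Lambda_\chi(X)=\sum_e\tr(\wedge^e\Theta)X^e$, and by \eqref{fe} the leading coefficient $\det\Theta$ equals $\epsilon_\chi$. So $\chi$ contributes
\[(\det\Theta)^{-\rt}\,\det\bigl(\tr\wedge^{d_i+i-j}\Theta\bigr)_{1\leq i,j\leq k}\]
to $F_Q(d)$. This is $\tr(\Theta,V_d)$ by the dual Jacobi--Trudi identity \cite[(A.6)]{FH}.
\end{proof}

\subsection{Auxiliary results}

The next two lemmas show that Hypothesis~\ref{hypo} applies to $V_d(\Lu)$ as soon as $|a|$ or $|b|$ exceeds $N$.

\begin{lemma}\label{det}
If $1\leq t\leq n/2$, then $\det(\Lu)^{t}$ is not geometrically trivial.
\end{lemma}

\begin{proof}
The integers $t+1$ and $2t+1$ are coprime, so one of them, say $e$, is prime to $p$. Note that $2\leq e\leq n+1$. The coefficient of $x^n$ in
\[(1+x+Yx^{n+1-e})^e\]
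is a nonzero polynomial in $Y$ over $\F_p$, because its linear term is $eY$. Choose a value $Y\neq-1$ at which it does not vanish, in some finite extension $\F_Q$ of $\F_q$. Let $\mathcal A$ be the set of polynomials in $1+x\F_Q[x]$ of degree less than $n$. Dividing $1+x+Yx^{n+1-e}$ by its constant term, we obtain $g\in\mathcal A$ such that $g^e$ has a nonzero coefficient of $x^n$.

Let $\psi$ run over the even primitive characters of $(\F_Q[x]/x^{n+1})^\times$. Since $\epsilon_\chi$ is the leading coefficient of $\Lambda_\chi$, we have
\[G(\psi):=\sum_{f\in\mathcal A}\psi(f)=Q^{N/2}\epsilon_\chi\neq0.\]
For $f\in1+x\F_Q[x]$, the relation \eqref{orth} gives
\[K(f):=\sum_\psi G(\psi)\overline{\psi(f)}=
\begin{cases}Q^n-Q^{n-1}&\text{if $f$ has no term in $x^n$,}\\ -Q^{n-1}&\text{otherwise.}\end{cases}\]

Suppose that $\det(\Lu)^t$ is geometrically trivial. As $\Prim_n$ is geometrically connected, $\epsilon_\chi^t$ is then constant on $S_{n,Q}$, so all ratios $G(\psi)/G(\psi')$ are $t$th roots of unity. Let $\zeta$ be a root of unity of order $tQ^n$. The values of each $\psi$ are powers of $\zeta$. Since $p\nmid e$ and $e\equiv1\bmod t$, the map $\zeta\mapsto\zeta^e$ defines an automorphism of $\mathbb Q(\zeta)$ that fixes these ratios. It sends $G(\psi)$ to $G(\psi^e)$. Therefore $G(\psi^e)=\gamma G(\psi)$ with $\gamma$ independent of $\psi$. Because $\psi\mapsto\psi^e$ permutes the even primitive characters,
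\[K(f)=\sum_\psi G(\psi^e)\overline{\psi(f^e)}=\gamma K(f^e).\]
Taking $f=1$ gives $\gamma=1$. Taking $f=g$ then gives a contradiction.
\end{proof}

\begin{lemma}\label{applies}
Let $d\in\mathcal B$ with $\max(|a|,|b|)>N$. Then $V_d(\Lu)$ is geometrically irreducible and satisfies conditions (1) and (2) of Hypothesis~\ref{hypo}.
\end{lemma}

\begin{proof}
Irreducible representations of $GL_N$ stay irreducible on $SL_N$, so by (A) they give geometrically irreducible sheaves. Condition (1) holds because $\kappa$ is the highest weight of $\det^{-\rt}\otimes\bigotimes_i\wedge^{d_i}\std$.

If (2) fails, then $V_d(\Lu)$ is geometrically isomorphic to $V'(\Lu)$ for an irreducible summand $V'$ of $\std^{\otimes m_1}\otimes\std^{\vee\otimes m_2}$ with $m_1,m_2\leq N$. Restricting to $SL_N$ shows that $V'\cong V_d\otimes\det^t$ for some $t\in\mathbb Z$. The isomorphism of sheaves is a nonzero vector in the line $\operatorname{Hom}_{SL_N}(V_d,V')\cong\det^t$ fixed by the geometric monodromy group. So $\det(\Lu)^t$ is geometrically trivial, and Lemma~\ref{det} gives $t=0$ or $|t|>n/2\geq M+1$.

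In any weight of $\std^{\otimes m_1}\otimes\std^{\vee\otimes m_2}$, the positive entries have sum at most $N$ and the negative entries have sum at least $-N$. Apply this to the highest weight $(\kappa_1+t,\dots,\kappa_N+t)$ of $V'$. The case $t=0$ contradicts \eqref{parts}. If $|t|\geq M+2$, then all $N$ entries have the same sign and absolute value at least $2$, which is also impossible.
\end{proof}

\subsection{Total degree bounds}

We now compare the two expressions for $F_Q(d)$ as $Q$ varies. The first bounds the number of Frobenius eigenvalues that occur, and the second bounds their size.

\begin{lemma}\label{long-bound}
Assume Hypothesis $\operatorname H(n,r,\rt,w)$. If $d\in\mathcal B$ and $\max(|a|,|b|)>N$, then
\[|F_q(d)|\leq6\,k!\,(M+2)^{n+|a|+|b|}\,q^{\frac{n+w}2}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{count} and \eqref{W-support}, the function $\nu\mapsto F_{q^\nu}(d)$ is a sum of at most $2\,k!$ functions $\pm q^{m\nu/2}\#Z(\F_{q^\nu})$. Here $m\in\mathbb Z$, and $Z$ is defined by at most $n$ equations of degree at most $M$ in at most $|a|+|b|$ variables. Apply (B) and (C) to each $Z$ and collect equal eigenvalues. We obtain distinct $\beta_i\in\mathbb C^\times$ and nonzero integers $\mu_i$ such that, for all $\nu\geq1$,
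\begin{equation}\label{powersum}
F_{q^\nu}(d)=\sum_i\mu_i\beta_i^\nu,\qquad\sum_i|\mu_i|\leq6\,k!\,(M+2)^{n+|a|+|b|}.
\end{equation}

On the other hand, Lemma~\ref{applies} and the hypothesis show that $V_d(\Lu)$ has no compactly supported cohomology above degree $n+w$. By Lemma~\ref{trace} and (B), the sequence $q^{-\nu(n+w)/2}F_{q^\nu}(d)$ is therefore bounded. So the rational function
\[\sum_{\nu\geq1}F_{q^\nu}(d)X^\nu=\sum_i\frac{\mu_i\beta_iX}{1-\beta_iX}\]
has no pole with $|X|<q^{-(n+w)/2}$. This means that $|\beta_i|\leq q^{(n+w)/2}$ for every $i$. Now take $\nu=1$ in \eqref{powersum}.
\end{proof}

\section{Analysis of the main term}\label{sec-main}

Write $P(z)$ for \eqref{mainterm} as a function of $z_i=q^{\alpha_i}$. Its term with $S=\{1,\dots,r\}$ is $P_0=(z_{r+1}\cdots z_k)^ND(u,v)$, where
\[D(u,v)=\sum_{\substack{f_1,\dots,f_r,g_1,\dots,g_\rt\text{ monic}\\ \prod f_i/\prod g_j\in T^{\mathbb Z}}}\ \prod_{i=1}^r\Bigl(\frac{u_i}{\sqrt q}\Bigr)^{\deg f_i}\prod_{j=1}^\rt\Bigl(\frac{v_j}{\sqrt q}\Bigr)^{\deg g_j}.\]
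The other terms are obtained by permuting the $z_i$. Let $c(d)$ be the coefficient of $z^d$ in $WP_0$, or equivalently the coefficient of $u^av^b$ in $WD$.

\begin{lemma}\label{match}
If $|a|\leq N$ and $|b|\leq N$, then $F_q(d)=(q^n-q^{n-1})\,c(d)$.
\end{lemma}

\begin{proof}
By \eqref{W-support}, it is enough to show that $I_q$ and $(q^n-q^{n-1})P_0$ have the same coefficients in this range. Both coefficients vanish if $a$ or $b$ has a negative entry. Otherwise, the polynomials $\prod f_i^*$ and $\prod g_j^*$ in the definitions of $Z_n^{a,b}$ and $Z_{n-1}^{a,b}$ have degree less than $n$. Both congruences then say that these polynomials are equal, that is, $\prod f_i/\prod g_j\in T^{\mathbb Z}$. The claim follows from Lemma~\ref{count}.
\end{proof}

To bound the remaining coefficients, put
\[h(d)=h(a,b)=\max\bigl(|a|,\ |b|,\ a_r+b_1\bigr),\qquad R=\tfrac34\sqrt q>1,\]
and define a norm on Laurent series by
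\[\Bigl\|\sum_{a,b}\gamma_{a,b}\,u^av^b\Bigr\|=\sum_{a,b}|\gamma_{a,b}|\,R^{h(a,b)}.\]
As a maximum of linear forms in $(a,b)$, the function $h$ is subadditive. So the norm is submultiplicative.

\begin{lemma}\label{norm}
The power series $A=D\prod_{i,j}(1-u_iv_j)$ satisfies $\|A\|=O(1)$. Moreover, $\sum_d|c(d)|R^{h(d)}=O(1)$.
\end{lemma}

\begin{proof}
For $i<j$, the monomials $u_i/u_j$ and $v_j/v_i$ have $h=0$. So $\|WD\|\leq2^{k^2}\|A\|$ by \eqref{W}, and the second claim follows from the first.

Unique factorization, together with the identity $1-X=\prod_\pi(1-(X/q)^{\deg\pi})$, gives a product over monic irreducible polynomials $\pi$:
\begin{equation}\label{euler}
A=\frac{\prod_{i,j}(1-u_iv_j/q)}{\prod_i(1-u_i/\sqrt q)\prod_j(1-v_j/\sqrt q)}\ \prod_{\pi\neq T}E_\pi.
\end{equation}
Here $E_\pi$ is obtained by substituting $(u_i/\sqrt q)^{\deg\pi}$ for $u_i$ and $(v_j/\sqrt q)^{\deg\pi}$ for $v_j$ in
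\[E=\prod_{i,j}(1-u_iv_j)\sum_{\substack{a,b\geq0\\|a|=|b|}}u^av^b.\]
The monomials $u_i/\sqrt q$, $v_j/\sqrt q$ and $u_iv_j/q$ have norm at most $3/4$, so the fraction in \eqref{euler} has norm $O(1)$. If $r\rt=0$, then $E=1$ and we are done.

Otherwise, group the monomials of $E$ by the common value $e=|a|=|b|$. The part with $e=0$ is $1$, and the part with $e=1$ vanishes. For $e\geq2$, the absolute values of the coefficients have sum $O(e^k)$.

We claim that every monomial of $E$ satisfies $a_r+b_1\leq|a|$, so that $h=e$. Multiplying the sum in the definition of $E$ by the single factor $1-u_rv_1$ leaves exactly the terms with $a_r=0$ or $b_1=0$, and these satisfy the inequality. So does each $u_iv_j$ with $(i,j)\neq(r,1)$. The inequality is preserved when monomials are multiplied, which proves the claim.

Since $R/q\leq3/4$, it follows that
\[\|E_\pi\|\leq1+O\Bigl(\sum_{e\geq2}e^k(R/q)^{e\deg\pi}\Bigr)=1+O\bigl((R/q)^{2\deg\pi}\bigr).\]
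There are at most $q^m$ primes of degree $m$, and $q^m(R/q)^{2m}=(9/16)^m$. Hence $\prod_{\pi\neq T}\|E_\pi\|=O(1)$.
\end{proof}

Since $h\geq(|a|+|b|)/2$, the series $A$ converges absolutely for $|u_i|,|v_j|\leq\sqrt R$. This continues $P_0$, and hence $P$, meromorphically to a neighborhood of the torus $|z_1|=\dots=|z_k|=1$, and $\Delta P$ is holomorphic there. As $\Delta P$ is antisymmetric, it is divisible by $\Delta$. So $P$ itself is holomorphic near the torus, which gives \eqref{mainterm} its meaning.

For any $d\in\mathbb Z^k$, not necessarily increasing, put
\[s_d(z)=\frac1\Delta\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,\sigma(z^{d+\rho}),\qquad\delta(d)=\max_id_i-\min_id_i,\]
where $\sigma$ permutes the variables. By the Weyl character and dimension formulas \cite[Theorem 24.2 and Corollary 24.6]{FH}, $s_d$ is zero or, up to sign, an irreducible character of $U(k)$ of dimension $\prod_{i<j}|d_j-d_i+j-i|/(j-i)$. Thus on the torus
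\begin{equation}\label{weyl}
|s_d(z)|\leq(1+\delta(d))^{k^2}.
\end{equation}

\begin{lemma}\label{expand}
At every point of the torus with distinct coordinates,
\[I_q(z)=\sum_{d\in\mathcal B}F_q(d)\,s_d(z),\qquad P(z)=\sum_{d\in\mathcal D}c(d)\,s_d(z).\]
\end{lemma}

\begin{proof}
The polynomial $\Delta I_q=\sum_dF_q(d)z^{d+\rho}$ is antisymmetric, with all exponents between $0$ and $N+k-1$. The strictly increasing vectors in this range are the $d+\rho$ with $d\in\mathcal B$. Grouping the monomials into $\mathfrak S_k$-orbits gives the first formula.

The series $\Delta P_0=\sum_dc(d)z^{d+\rho}$ converges absolutely on the torus, being $A$ times a Laurent polynomial. It is antisymmetric under $\mathfrak S_r\times\mathfrak S_\rt$. Its exponents are at least $0$ in the first $r$ variables and at most $N+k-1$ in the last $\rt$. The vectors in this range that increase strictly within each block are the $d+\rho$ with $d\in\mathcal D$. Hence
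\[\Delta P_0=\sum_{d\in\mathcal D}c(d)\sum_{\sigma\in\mathfrak S_r\times\mathfrak S_\rt}\sgn(\sigma)\,\sigma(z^{d+\rho}).\]
Finally, $\Delta P=\sum_\tau\sgn(\tau)\,\tau(\Delta P_0)$, where $\tau$ runs over representatives of $\mathfrak S_k/(\mathfrak S_r\times\mathfrak S_\rt)$. This gives the second formula.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By continuity, we may assume that the $z_i=q^{\alpha_i}$ are distinct. Compare the two expansions of Lemma~\ref{expand}. Every $d\in\mathcal D$ with $h(d)\leq N$ lies in $\mathcal B$, and for such $d$ the coefficients agree by Lemma~\ref{match}. So \eqref{moment} minus \eqref{mainterm} equals
\begin{equation}\label{difference}
\sum_{\substack{d\in\mathcal B\\h(d)\geq n}}\frac{F_q(d)}{q^n-q^{n-1}}\,s_d(z)\ -\ \sum_{\substack{d\in\mathcal D\\h(d)\geq n}}c(d)\,s_d(z).
\end{equation}

In the first sum we have $a_r+b_1\leq N$. Therefore $\max(|a|,|b|)>N$, and Lemma~\ref{long-bound} applies. For the $\delta(d)$ indices $m$ with $d_1<m\leq d_k$, formula \eqref{kappa} gives $-\rt<\kappa_m<r$, and so $|\kappa_m|\leq M-1$. By \eqref{parts},
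\[|a|+|b|=\sum_m|\kappa_m|\leq MN-\delta(d).\]
At most $n(1+\delta)^k$ elements of $\mathcal B$ have $\delta(d)=\delta$. Using \eqref{weyl}, the first sum is therefore
\[\ll q^{\frac{w-n}2}(M+2)^{n+MN}\,n\sum_{\delta\geq0}\frac{(1+\delta)^{k^2+k}}{(M+2)^{\delta}}\ll q^{\frac{w-n}2}\,C_{r,\rt}^n\,n.\]

In the second sum, every entry of $d$ lies in $[-h,h]$, where $h=h(d)$. Since $\frac43<\frac75<\sqrt2$ and $h\geq n$, the bound \eqref{weyl} gives
\[|s_d(z)|\,R^{-h}\leq(1+2h)^{k^2}\Bigl(\frac4{3\sqrt q}\Bigr)^h\ll\Bigl(\frac7{5\sqrt q}\Bigr)^h\leq\Bigl(\frac7{5\sqrt q}\Bigr)^n.\]
By Lemma~\ref{norm}, the second sum in \eqref{difference} is $O\bigl((7/5)^nq^{-n/2}\bigr)$. This is within the stated error, because $w\geq0$ and $C_{r,\rt}\geq9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. C. Andrade and J. P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory \textbf{142} (2014), 102--148.

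\bibitem{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{Bombieri} E. Bombieri, \emph{On exponential sums in finite fields, II}, Invent. Math. \textbf{47} (1978), 29--39.

\bibitem{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Math. 129, Springer, 1991.

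\bibitem{Hall} M. Hall, Jr., \emph{Cyclic projective planes}, Duke Math. J. \textbf{14} (1947), 1079--1090.

\bibitem{KatzBetti} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{KatzWitt} N. M. Katz, \emph{Witt vectors and a question of Keating and Rudnick}, Int. Math. Res. Not. (2013), no. 16, 3613--3638.

\bibitem{MPPRW} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem{Sawin} W. Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, Algebra Number Theory \textbf{14} (2020), 867--906; arXiv:1810.01303.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\bibitem{Wang} V. Y. Wang, \emph{Notes on zeta ratio stabilization}, arXiv:2402.01214.

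\end{thebibliography}

\end{document}
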